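\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\RH}{\mathrm H}
\newcommand{\RO}{\mathrm O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
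\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\quo}{\backslash}

\begin{document}

\title[Period relations for harmonic forms]{Period relations for harmonic forms on hyperbolic manifolds of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Betti rational structure with the inner product of harmonic forms on a closed congruence hyperbolic manifold of dimension $2n$. On the classes of degree $k$ attached to a tempered Siegel cusp form by the Kudla--Millson lift, the inner product is an algebraic multiple of $\pi^{n-k}$ times a quotient of two critical values of an $L$-function of symplectic type. In the middle degree the denominator is assumed to be nonzero. We determine in this way the inner product on the whole cohomology in degree one and in all degrees below $n/2$. We also show that every closed arithmetic hyperbolic manifold of even dimension at least four has a finite cover whose Hodge star operator on the middle cohomology is transcendental. These two applications use Arthur's endoscopic classification.
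\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The work of Y. Manin (\cite{Ma}) and G. Shimura (\cite{Sh77}, \cite{Sh81}) shows that the conformal geometry of a congruence hyperbolic surface is governed by special values of $L$-functions. A newform of weight two has two periods $u^+$ and $u^-$, which are given up to algebraic factors by central values of its even and odd twists. The two algebraic cohomology classes that belong to it have squared harmonic norms in $\Qbar\cdot u^+/u^-$ and $\Qbar\cdot u^-/u^+$.

The corresponding problem in higher dimension is to determine the harmonic norms of the algebraic cohomology classes of a congruence hyperbolic manifold. In odd dimension these norms enter the Cheeger--M\"uller formula, and they have been studied by N. Bergeron, M. H. \c{S}eng\"un and A. Venkatesh (\cite{BSV}) and by K. Prasanna and Venkatesh (\cite{PV}). In even dimension $2n\geq4$ the manifold is not an algebraic variety. The conjecture of \cite{PV}, which compares the different degrees occupied by a tempered representation, gives no information either, because only one degree is occupied. The purpose of this paper is to extend the relation of Manin and Shimura to every even dimension.

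Let $F$ be a totally real number field with adele ring $\BA=F_\infty\times\BA_f$, and fix a real place $v_0$. Let $V$ be an anisotropic quadratic space over $F$ of dimension $m=2n+1\geq3$, with signature $(2n,1)$ at $v_0$ and positive definite at the other real places. Put $G=\SO(V)$ and
\[
 D=\{z\in V_{v_0}\mid (z,z)=-1\},\qquad X_K=G(F)\quo \bigl(D\times G(\BA_f)\bigr)/K,
\]
where $K\subset G(\BA_f)$ is a neat open compact subgroup. Then $X_K$ is a finite union of closed oriented $2n$-manifolds of curvature $-1$. Every closed arithmetic hyperbolic manifold of even dimension is commensurable with a component of some $X_K$. We identify cohomology classes with harmonic forms, and we call a class {\bf algebraic} if it lies in $\RH^*(X_K,\Qbar)$.

Fix an integer $k$ with $1\leq k\leq n$, and put
\[
 s_k=n-k+\tfrac12 .
\]
Let $\sigma$ be an irreducible genuine cuspidal automorphic representation of the metaplectic group $\Mp_{2k}(\BA)$ that is generated by a holomorphic form of parallel weight $m/2$. The theta lift of S. Kudla and J. Millson attaches to $\sigma$ a subspace
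\[
 \CH_V[\sigma]\subset \varinjlim_K \RH^k(X_K,\BC).
\]
The sum of these subspaces is the span of the weighted totally geodesic cycles of codimension $k$. The pair $(\sigma,V)$ also determines a family $\Pi$ of Satake parameters in $\Sp_{2k}(\BC)$, and hence partial $L$-functions $L^S(s,\Pi\otimes\chi)$ of degree $2k$. These notions are recalled in Section \ref{sec:pre}. We impose the condition
\begin{equation}\tag{T}\label{T}
 \text{every local component of $\sigma$ is tempered, or } 2k<n.
\end{equation}
We say that a quadratic character $\chi$ of $F^\times\quo\BA^\times$ is {\bf odd exactly at $v_0$} if $\chi_{v_0}$ is non-trivial and $\chi_v$ is trivial at all other real places. Our main result is as follows.

\begin{thm}[Period Relation]\label{thm:main}
Assume that $\sigma$ satisfies \eqref{T}. Let $\chi$ be a quadratic character that is odd exactly at $v_0$ and satisfies $L^S(s_k,\Pi\otimes\chi)\neq0$. This non-vanishing is automatic when $k<n$. Then $\CH_V[\sigma]$ is spanned by algebraic classes, and
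\begin{equation}\label{eq:main}
 \int_{X_K}\alpha\wedge *\bar\beta\ \in\ \Qbar\cdot\pi^{n-k}\cdot\frac{L^S(s_k,\Pi)}{L^S(s_k,\Pi\otimes\chi)}
\end{equation}
for all algebraic classes $\alpha,\beta\in\CH_V[\sigma]$ of level $K$.
\end{thm}

In low degrees this accounts for all of the cohomology. Fix a sheet $D^+$ of $D$, and let $M_K$ be the component of $X_K$ that is the image of $D^+\times\{1\}$.

\begin{thm}[Low Degrees]\label{thm:low}
Assume that $k=1<n$ or that $2k<n$. Then $\RH^k(M_K,\BC)$ is an orthogonal direct sum of subspaces indexed by the representations $\sigma$. Each summand is spanned by algebraic classes, and \eqref{eq:main} holds on it, with $M_K$ in place of $X_K$, for every $\chi$ that is odd exactly at $v_0$. When $k=1$, each $\Pi$ is a Hilbert newform of parallel weight $2n$.
\end{thm}

In the middle degree the Hodge star operator is a conformal invariant, and no power of $\pi$ appears in \eqref{eq:main}. We show that this invariant need not be algebraic.

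\begin{thm}[Transcendence]\label{thm:trans}
Every closed arithmetic hyperbolic manifold of dimension $2n\geq4$ has a finite oriented cover $M$ such that the Hodge star operator on $\RH^n(M,\BC)$ does not preserve $\RH^n(M,\Qbar)$. In particular, when $n$ is even, the space of self-dual harmonic $n$-forms on $M$ is not defined over $\Qbar$.
\end{thm}

Some comments on these statements and on earlier work follow.

\begin{rk}
Suppose that $\sigma$ is tempered. By W. T. Gan and A. Ichino (\cite{GI}), $\Pi$ is then an isobaric sum of regular algebraic cuspidal representations $\Pi_i$ of symplectic type, and $s_k$ is critical for each of them. By the theorem of D. Jiang, B. Sun and F. Tian (\cite[Theorem 1.1]{JST}), the quotient in \eqref{eq:main} is an algebraic multiple of
\[
 \prod_i \omega^{\epsilon}(\Pi_i)/\omega^{\epsilon\chi_\infty}(\Pi_i),\qquad \epsilon=\mathrm{sgn}^{n-k},
\]
where $\omega^\epsilon(\Pi_i)$ denotes the Shalika period. Deligne's conjecture (\cite{De}) predicts that this is the ratio of the two periods $c^\pm$ at $v_0$ of the motive of $\Pi$. We do not prove that identification.
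\end{rk}

\begin{rk}
The closest earlier computation is that of J. Bruinier and J. Funke (\cite{BF}). They use the Rallis inner product formula to express the $L^2$-norm of a Kudla--Millson lift of genus one through an $L$-value and a Petersson norm, in order to prove that the lift is injective. J.-S. Li (\cite{Li92}) had used the same formula to construct cohomology classes. Period relations were derived from theta lifts by Shimura (\cite{Sh81}), who treats the case $n=k=1$ over $\BQ$, and by M. Harris (\cite{Ha}). The passage between two orthogonal groups through a single form of half-integral weight is due to J.-L. Waldspurger (\cite{Wa91}) in rank one. As far as we know, the three theorems above are new for every $n\geq2$.
\end{rk}

\begin{rk}
Theorem \ref{thm:main} does not use the endoscopic classification. Theorem \ref{thm:low} uses \cite{BMM}. Theorem \ref{thm:trans} uses \cite{GI}, whose hypothesis on non-split orthogonal groups is proved in \cite{Is}. These works rest on \cite{Ar}, and the two theorems inherit its dependence on the stabilization of the twisted trace formula.
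\end{rk}

\begin{rk}
Theorem \ref{thm:main} says nothing about classes outside the span of the geodesic cycles. When $k=n$ it requires one nonzero twisted central value, whose existence we do not prove for a general $\sigma$. The non-vanishing needed for Theorem \ref{thm:trans} is proved in Section \ref{sec:app}.
\end{rk}

The proof of Theorem \ref{thm:main} compares two theta lifts of $\sigma$. One goes to $V$, and the other goes to a totally definite space $V'$ of the same dimension. Both theta kernels are holomorphic of weight $m/2$ and have algebraic Fourier coefficients. For each lift, the Rallis formula expresses the inner products of algebraic classes as an $L$-value divided by a Petersson norm. On the definite side these inner products are algebraic, which determines the Petersson norm. The discriminants of $V$ and $V'$ have opposite signs exactly at $v_0$, and this produces the character $\chi$.

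Section \ref{sec:pre} collects the necessary background. In Section \ref{sec:local} we state two local theorems and prove the non-archimedean one. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorems \ref{thm:low} and \ref{thm:trans} in Section \ref{sec:app}. The archimedean local theorem is proved in Section \ref{sec:arch}.

\section{Preliminaries}\label{sec:pre}

Let $\psi$ be the character of $F\quo\BA$ with $\psi_v(x)=e^{2\pi \mathrm ix}$ at every real place. Hermitian forms are linear in the first variable. For a finite place $v$, we write $\mathcal O_v$, $\varpi_v$ and $q_v$ for the ring of integers, a uniformizer and the order of the residue field. The quadratic form of a quadratic space is $(x,x)/2$. The discriminant of $a_1x_1^2+\dots+a_{2r+1}x_{2r+1}^2$ is the square class of $(-1)^ra_1\cdots a_{2r+1}$.

\subsection{Two kinds of quadratic spaces}
Throughout, $U$ denotes either $V$ or a totally positive definite quadratic space over $F$ of dimension $m$. In both cases $U$ is anisotropic. Put
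\[
 \CH_V=\varinjlim_K\RH^k(X_K,\BC),\qquad \langle\alpha,\beta\rangle=\frac1{\vol(X_K)}\int_{X_K}\alpha\wedge*\bar\beta .
\]
This inner product does not depend on $K$. By the Gauss--Bonnet theorem,
\begin{equation}\label{eq:GB}
 \vol(X_K),\ \vol(M_K)\in\BQ^\times\cdot\pi^n .
\end{equation}

When $U$ is definite, let $\CH_U$ be the space of locally constant functions on $\SO(U)(F)\quo\SO(U)(\BA_f)$, with the $L^2$ inner product of the invariant probability measure. We call such a function algebraic if its values lie in $\Qbar$. The inner product of two algebraic functions is an algebraic number, because orbits of open compact subgroups have rational measure.

\subsection{Holomorphic forms and their $L$-functions}
Let $\CM$ be the space of genuine automorphic forms on $\Mp_{2k}(\BA)$ that are holomorphic of weight $\det^{m/2}$ at every real place, and let $\CC\subset\CM$ be the subspace of cusp forms. These are admissible representations of $\Mp_{2k}(\BA_f)$. By strong approximation, $f\in\CM$ is determined by the classical Hilbert--Siegel modular form
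\[
 \sum_T a_T(f)\prod_{v\mid\infty} e^{2\pi \mathrm i\tr(T_v\tau_v)}
\]
that corresponds to its restriction to the archimedean group. Here $T$ runs over the symmetric $k\times k$ matrices over $F$.

Since $m/2>k$, the archimedean components of $\sigma$ are holomorphic discrete series. We give $\Sp_{2k}(F_v)$ the Haar measure for which this discrete series has formal degree one when $v$ is real, and for which $\Sp_{2k}(\mathcal O_v)$ has volume one when $v$ is finite. The product measure is used in all adelic integrals over $\Sp_{2k}$, including the Petersson product. Let $\CC_\sigma\subset\CC$ be the isotypic subspace of the finite part of $\sigma$.

Let $\delta\in F^\times$. For almost all $v$, the theta lift of $\sigma_v$ to the split space of dimension $2k+1$ and discriminant $\delta$ is unramified. Write $c_v(\sigma,\delta)\in\Sp_{2k}(\BC)$ for its Satake parameter. For a sufficiently large finite set $S$ of finite places, put
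\[
 L^S(s,\sigma,\delta)=\prod_{v\notin S,\ v\nmid\infty}\det\bigl(1-c_v(\sigma,\delta)q_v^{-s}\bigr)^{-1}.
\]
If $\chi_d$ is the quadratic character attached to $d\in F^\times$, then $c_v(\sigma,d\delta)=\chi_d(\varpi_v)c_v(\sigma,\delta)$. The family $\Pi$ of the Introduction is $\{c_v(\sigma,\disc V)\}_v$, so that
\[
 L^S(s,\Pi\otimes\chi_d)=L^S(s,\sigma,d\cdot\disc V).
\]

The eigenvalues of $c_v(\sigma,\delta)$ have absolute value one if $\sigma_v$ is tempered. They always have absolute value at most $q_v^k$, since $\sigma_v$ is unitary. If $2k<n$, then $s_k\geq k+\frac32$. Hence, under \eqref{T}, no eigenvalue has absolute value $q_v^{s_k}$, and for $k<n$ the Euler product converges absolutely at $s_k$. For $k=n$ and tempered $\sigma$, its continuation is holomorphic at $s_k=\frac12$ (\cite[Section 9]{Ya}).

\begin{lemma}\label{lem:noncusp}
Let $v$ be an odd finite place at which $\psi$ is unramified. The Satake parameter of every character of the spherical Hecke algebra at $v$ that occurs in $\CM/\CC$ has an eigenvalue of absolute value $q_v^{s_k}$.
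\end{lemma}

\begin{proof}
Let $P$ be the maximal parabolic subgroup with Levi factor $\GL_1\times\Sp_{2k-2}$. The constant term $f_P$ of $f\in\CM$ is given by the Siegel $\Phi$-operators, and $f$ is cuspidal if and only if $f_P=0$. The Fourier expansion gives $f_P(ag)=|a|^{m/2}f_P(g)$ for all totally positive $a\in\GL_1(F_\infty)$. The square root of the modulus character of $P$ is $|a|^k$. Therefore $\CM/\CC$ embeds in a sum of normalized induced representations, in each of which the cover of $\GL_1$ acts by a character of absolute value $|\cdot|^{m/2-k}=|\cdot|^{s_k}$. The eigenvalues of a Satake parameter are stable under inversion, and the lemma follows.
\end{proof}

\subsection{Theta kernels}
Let $\omega$ be the Weil representation of $\Mp_{2k}(\BA)\times\RO(U)(\BA)$ on the Schwartz space $\CS(U(\BA)^k)$ attached to $\psi$. We use self-dual measures on the spaces $U_v^k$. The group $\Mp_{2k}(\BA_f)$ preserves the $\Qbar$-valued functions in $\CS(U(\BA_f)^k)$, as is seen from the usual formulas for its generators.

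At a real place where $U_v$ is definite, let $\varphi_v(x)=\exp(-\pi\sum_i(x_i,x_i))$. For $x=(x_1,\dots,x_k)\in V_{v_0}^k$, define functions $u_i(z)=(x_i,z)$ on $D$, and let
\begin{equation}\label{eq:KM}
 \varphi_{v_0}(x)=2^{k/2}\exp\Bigl(-\pi\sum_{i=1}^k\bigl((x_i,x_i)+2u_i^2\bigr)\Bigr)\,du_1\wedge\dots\wedge du_k
\end{equation}
be the Kudla--Millson form. Each $\varphi_v$ has weight $\det^{m/2}$. Let $\varphi_\infty$ be their product. For $\phi\in\CS(U(\BA_f)^k)$, put
\[
 \theta(g,h;\phi)=\sum_{x\in U(F)^k}\bigl(\omega(g,h)(\varphi_\infty\otimes\phi)\bigr)(x),\qquad g\in\Mp_{2k}(\BA),\ h\in\SO(U)(\BA_f).
\]
For fixed $g$, this is a closed $k$-form on some $X_K$ if $U=V$, and a locally constant function if $U$ is definite. Write $\Theta_U(\phi)(g)\in\CH_U$ for its class. For $f\in\CC$, put
\[
 \theta(f,\phi)=\int_{\Sp_{2k}(F)\quo\Sp_{2k}(\BA)}\theta(g,\cdot\,;\phi)\,\overline{f(g)}\,dg .
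\]

\begin{prop}\label{prop:KM}
\begin{enumerate}
\item We have $\Theta_U(\phi)\in\CM\otimes\CH_U$. If $\phi$ is $\Qbar$-valued, then all Fourier coefficients of $\Theta_U(\phi)$ are algebraic elements of $\CH_U$.
\item If $U=V$, then the differential form $\theta(f,\phi)$ is harmonic.
\end{enumerate}
\end{prop}

\begin{proof}
For definite $U$, assertion (1) is classical. For $U=V$ it is the theorem of Kudla and Millson (\cite{KM82}, \cite{KM90}; see \cite{BMM} for the adelic form). The $T$-th coefficient vanishes unless $T$ is totally positive definite. In that case it is Poincar\'e dual to a finite sum of the geodesic cycles $\{u_1=\dots=u_k=0\}$, where $((x_i,x_j)/2)=T$, weighted by values of $\phi$. Assertion (2) is \cite[Theorem 4.1]{KM88}.
\end{proof}

We define $\CH_U[\sigma]\subset\CH_U$ to be the span of all $\theta(f,\phi)$ with $f\in\CC_\sigma$.

\subsection{Occurrence in the theta correspondence}\label{ss:occ}
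We need three known facts. Fix $\delta\in F^\times$.
\begin{enumerate}
\item[(a)] For every place $v$ there is exactly one quadratic space over $F_v$ of dimension $2k+1$ and discriminant $\delta$ to which $\sigma_v$ has a nonzero theta lift (\cite{AB}, \cite{GS}).
\item[(b)] For finite $v$ there are two Witt towers of odd-dimensional spaces of discriminant $\delta$. The dimensions at which $\sigma_v$ first occurs in them have sum $4k+4$, and $\sigma_v$ occurs at all later steps (\cite{SZ}). If $\sigma_v$ is unramified and tempered, both dimensions are at least $2k+1$. Indeed, an earlier occurrence would put a character of absolute value $|\cdot|^{\pm1/2}$ in its cuspidal support (\cite{Ku}).
\item[(c)] If $\sigma$ is tempered and $L^S(\frac12,\sigma,\delta)\neq0$, then the local spaces in (a) are the completions of a quadratic space over $F$ (\cite[Section 10]{Ya}).
\end{enumerate}

\section{Two Local Theorems}\label{sec:local}

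In this section and the next, $\sigma$ satisfies \eqref{T}.

\subsection{Non-archimedean rationality}
Let $v$ be a finite place. For $\phi,\phi'\in\CS(U_v^k)$, define an operator on $\sigma_v$ by
\begin{equation}\label{eq:A}
 A_v(\phi,\phi')=\int_{\Sp_{2k}(F_v)}\langle\omega(g)\phi,\phi'\rangle\,\sigma_v(g^{-1})\,dg .
\end{equation}
Both representations are genuine, so the integrand descends to $\Sp_{2k}(F_v)$.

The matrix coefficients of \eqref{eq:A} converge absolutely. To see this, let $t=(t_1,\dots,t_k)$ be an element of the diagonal torus with $|t_1|\leq\dots\leq|t_k|\leq1$. Its double coset has volume $O(\prod_i|t_i|^{-2(k+1-i)})$, and the coefficient of $\omega$ on it is $O(\prod_i|t_i|^{m/2})$. The coefficients of a tempered $\sigma_v$ are $O(\prod_i|t_i|^{k+1-i-\varepsilon})$, which suffices because $m/2>k$. The coefficients of a unitary $\sigma_v$ are bounded, which suffices when $2k<n$.

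It is known that
\begin{equation}\label{eq:Anonzero}
 A_v\text{ is not identically zero if $\sigma_v$ has a nonzero theta lift to $U_v$.}
\end{equation}
See \cite[Section 11]{GQT} and \cite[Section 8]{Ya}. When $2k<n$ the dual pair is in the stable range, and both the lift and $A_v$ are nonzero for every $U_v$ (\cite{Li89}).

\begin{thm}[Non-archimedean Rationality]\label{thm:fin}
Let $W$ be a finite direct sum of copies of $\sigma_v$, and let $W_{\Qbar}$ be a $\Qbar$-structure on $W$ that is stable under $\Mp_{2k}(F_v)$. If $\phi$ and $\phi'$ are $\Qbar$-valued, then $A_v(\phi,\phi')$ preserves $W_{\Qbar}$.
\end{thm}

Let $\BN=\{0,1,2,\dots\}$. We call a function $u:\BN^k\to\Qbar$ {\bf recurrent} if its translates $u(\,\cdot+c)$, $c\in\BN^k$, span a finite-dimensional space. Sums and products of recurrent functions are recurrent. So is every function of $b=(b_1,\dots,b_k)$ that depends only on the numbers $\min(b_j,N)$ for some fixed $N$.

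\begin{lemma}\label{lem:rec}
If $u$ is recurrent and $\sum_b|u(b)|<\infty$, then $\sum_bu(b)\in\Qbar$.
\end{lemma}

\begin{proof}
Each of the $k$ shift operators satisfies a monic polynomial over $\Qbar$ on the span of the translates of $u$. Hence $\sum_bu(b)X_1^{b_1}\cdots X_k^{b_k}$ is a polynomial divided by $Q_1(X_1)\cdots Q_k(X_k)$, where $Q_j(0)=1$ and all coefficients lie in $\Qbar$. Setting every $X_j$ equal to $X$ gives an element of $\Qbar(X)$. Its limit as $X\to1^-$ is $\sum_bu(b)$, which is therefore algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Let $a_j$ be the element $(\varpi_v,\dots,\varpi_v,1,\dots,1)$ of the diagonal torus, with $j$ entries equal to $\varpi_v$. Choose lifts of these elements to $\Mp_{2k}(F_v)$. The lifts commute, and we put $a^b=a_1^{b_1}\cdots a_k^{b_k}$. The group $\Sp_{2k}(F_v)$ is the disjoint union of the double cosets $K_0a^bK_0$, $b\in\BN^k$, where $K_0=\Sp_{2k}(\mathcal O_v)$.

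Consider a matrix coefficient of $A_v(\phi,\phi')$ with respect to a vector and a smooth functional that are defined over $\Qbar$. All the data are smooth, so the integrals over the two copies of $K_0$ are finite averages. The coefficient is therefore a finite rational combination of absolutely convergent series
\begin{equation}\label{eq:series}
 \sum_{b\in\BN^k}\vol(K_0a^bK_0)\cdot\langle\omega(a^b)\phi_1,\phi_2\rangle\cdot\ell\bigl((a^{b})^{-1}w\bigr),
\end{equation}
where $\phi_1,\phi_2,w$ and the smooth functional $\ell$ are defined over $\Qbar$. We show that each of the three factors is recurrent.

The volume is $\delta_B(a^b)^{-1}$ times a rational number that depends only on which $b_j$ vanish. Here $\delta_B$ is the modulus character of the Borel subgroup.

For suitable constants $\gamma_j\in\Qbar^\times$, the second factor equals
\[
 \gamma_1^{b_1}\cdots\gamma_k^{b_k}\int_{U_v^k}\phi_1(xa^b)\,\overline{\phi_2(x)}\,dx .
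\]
Once $b_j$ is large, the first $j$ arguments of $\phi_1$ may be replaced by zero on the support of $\phi_2$. Thus the integral depends only on the numbers $\min(b_j,N)$, for some $N$.

Finally, choose a small open compact subgroup $J$ that has an Iwahori factorization and fixes $w$ and $\ell$. Let $e_J$ be the projection onto the finite-dimensional space $W^J$. The Iwahori factorization shows that $b\mapsto e_J(a^b)^{-1}e_J$ is a homomorphism of monoids. Hence the third factor is recurrent.

By Lemma \ref{lem:rec}, the series \eqref{eq:series} is algebraic. This proves the theorem.
\end{proof}

\subsection{Archimedean period relation}
Fix $z_0\in D$ and an orthonormal basis of the tangent space $z_0^\perp$. The value of \eqref{eq:KM} at $z_0$ has scalar components $\varphi_I\in\CS(V_{v_0}^k)$, indexed by the $k$-element subsets $I$ of $\{1,\dots,2n\}$. When $U_v$ is definite, let the family $\{\varphi_I\}$ consist of the single function $\varphi_v$. For a real place $v$, let $w_v$ be a unit lowest weight vector of $\sigma_v$, and put
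\[
 Z(U_v)=\sum_I\int_{\Sp_{2k}(\BR)}\langle\omega(g)\varphi_I,\varphi_I\rangle\,\overline{\langle\sigma_v(g)w_v,w_v\rangle}\,dg .
\]

\begin{thm}[Archimedean Period Relation]\label{thm:arch}
These integrals converge absolutely. If $U_v$ is definite, then $Z(U_v)=2^{-mk/2}$. Moreover,
\[
 Z(V_{v_0})\in\BQ_{>0}\cdot\pi^{-k}\cdot2^{-mk/2}.
\]
In particular, $\sigma_v$ has a nonzero theta lift to $U_v$ in both cases.
\end{thm}

The proof is given in Section \ref{sec:arch}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Reformulation of the Rallis formula}
The Rallis formula concerns integrals over the full orthogonal group. The following classical argument of Kneser and Weil allows us to pass to smaller domains. Write $[H]=H(F)\quo H(\BA)$ for a group $H$ over $F$.

\begin{lemma}\label{lem:avg}
Let $\Phi\in\CS(U(\BA)^{2k})$ and $\vartheta(h)=\sum_{x\in U(F)^{2k}}\Phi(h^{-1}x)$. Then $\vartheta$ has the same average over $[\SO(U)]$ as over $[\RO(U)]$. If $U=V$ and $k<n$, it also has the same average over the inverse image of $M_K$ in $[G]$.
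\end{lemma}

\begin{proof}
Each of the two domains has the form $\RO(U)(F)\quo N$, where $N$ is a closed normal subgroup of $\RO(U)(\BA)$ with compact abelian quotient. In the first case $N=\RO(U)(F)\SO(U)(\BA)$. In the second case $N=\RO(V)(F)G(F_\infty)^0K$, which contains the image of $\mathrm{Spin}(V)(\BA)$ by strong approximation. It suffices to show that $\vartheta$ is orthogonal to every non-trivial character $\eta$ of $\RO(U)(\BA)/N$.

Since $U$ is anisotropic, the stabilizer of $x\in U(F)^{2k}$ is $\RO(x^\perp)$, where $x^\perp$ is non-degenerate of dimension at least $m-2k$. After unfolding, the orbit of $x$ contributes a multiple of $\int_{[\RO(x^\perp)]}\eta$. In the first case $\eta_v=\det$ at some place, and $x^\perp\neq0$. In the second case $\eta_v$ is non-trivial at some finite place, and $\dim x^\perp\geq3$. Then $\RO(x^\perp)(F_v)$ contains elements of every determinant and spinor norm. In both cases $\eta$ is non-trivial on $\RO(x^\perp)(\BA)$, so the integral vanishes.
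\end{proof}

Fix a lattice in $U$. Let $S$ contain the places above $2$, the finite places where $\psi$ or $\sigma$ is ramified, and those where the lattice is not self-dual. We extend $\phi\in\bigotimes_{v\in S}\CS(U_v^k)$ to $U(\BA_f)^k$ by the characteristic functions of the $k$-th powers of the local lattices. Let $A(\phi,\phi')$ be the sesquilinear extension of $\prod_{v\in S}A_v(\phi_v,\phi'_v)$. Put
\begin{equation}\label{eq:cU}
 c_U=\frac{L^S(s_k,\sigma,\disc U)}{\prod_{i=1}^k\zeta_F^S(2n-2k+2i)}\cdot\prod_{v\mid\infty}Z(U_v).
\end{equation}

\begin{prop}\label{prop:Rallis}
There is a positive rational number $\kappa_U$ such that
\begin{equation}\label{eq:Rallis}
 \langle\theta(f,\phi),\theta(f',\phi')\rangle=\kappa_U\, c_U\,\langle A(\phi,\phi')f',f\rangle
\end{equation}
for all $\phi,\phi'$ as above and all $f,f'\in\CC_\sigma$ that are spherical outside $S$. The spaces $\CH_U[\sigma]$ for non-isomorphic $\sigma$ are orthogonal. If $U=V$ and $k<n$, these assertions remain true when the normalized inner product is computed on $M_K$ instead of $X_K$.
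\end{prop}

\begin{proof}
By Proposition \ref{prop:KM}(2), the left side is the $L^2$ inner product of the theta lifts themselves. It is thus the sum over $I$ of the inner products, on $[\SO(U)]$, of the scalar theta lifts formed with $\varphi_I$. The product of one theta kernel with the complex conjugate of another is a function $\vartheta$ as in Lemma \ref{lem:avg}. We may therefore integrate over $[\RO(U)]$, and the last assertion is reduced to the first two.

Now apply the Rallis inner product formula for an anisotropic space (\cite{Li92}, \cite[Section 10]{Ya}, \cite{GQT}). It identifies each scalar inner product, up to a rational constant, with the value at $s=n-k$ of the doubling zeta integral. That integral is formed with the matrix coefficient of $f$ and $f'$, so it vanishes if they lie in non-isomorphic representations. For $f,f'\in\CC_\sigma$, its unramified part is
\[
 L^S(s+\tfrac12,\sigma,\disc U)\Big/\prod_{i=1}^k\zeta_F^S(2s+2i).
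\]
Its remaining factors at $s=n-k$ are the convergent integrals of Section \ref{sec:local}. This gives \eqref{eq:Rallis}.
\end{proof}

Combining the proposition with \eqref{eq:Anonzero} and Theorem \ref{thm:arch}, we get the following criterion.

\begin{cor}\label{cor:nonzero}
If $L^S(s_k,\sigma,\disc U)\neq0$ and $\sigma_v$ has a nonzero theta lift to $U_v$ for every finite $v$, then $\CH_U[\sigma]\neq0$.
\end{cor}

\subsection{A definite space}

\begin{prop}\label{prop:def}
Let $\chi=\chi_d$ be as in Theorem \ref{thm:main}. There is a totally positive definite space $V'$ of dimension $m$ and discriminant $d\cdot\disc V$ such that $\CH_{V'}[\sigma]\neq0$.
\end{prop}

\begin{proof}
Put $\delta=d\cdot\disc V$. Its sign at every real place is $(-1)^n$, which is the sign of the discriminant of a positive definite space of dimension $m$.

Suppose that $k=n$. Let $V'$ be the global space given by fact (c) of Section \ref{ss:occ}. By Theorem \ref{thm:arch} and the uniqueness in fact (a), it is totally positive definite.

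Suppose that $k<n$. By fact (b), at every finite place $\sigma_v$ has a nonzero lift to some space of dimension $m$ and discriminant $\delta$. At almost all finite places it has a nonzero lift to both such spaces. This follows from fact (b) and $m\geq2k+3$ if $\sigma$ is tempered, and from the stable range if $2k<n$. Choose a local space with a nonzero lift at each finite place, split almost everywhere, and choose the positive definite space at each real place. Changing the choice at one finite place if necessary, we can satisfy the product formula for the Hasse invariants. The local spaces then come from a global space $V'$.

In both cases Corollary \ref{cor:nonzero} applies.
\end{proof}

\subsection{Rationality of theta series}
Let $\CT_{\Qbar}\subset\CM$ be the $\Qbar$-span of the forms $(1\otimes\ell)\Theta_U(\phi)$. Here $U\in\{V,V'\}$, the function $\phi\in\CS(U(\BA_f)^k)$ is $\Qbar$-valued, and $\ell$ is a linear functional on $\CH_U$ defined over $\Qbar$. This space is stable under $\Mp_{2k}(\BA_f)$. Its elements have algebraic Fourier coefficients by Proposition \ref{prop:KM}. Its complex span $\CT$ is therefore $\CT_{\Qbar}\otimes_{\Qbar}\BC$.

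Let $K'=\prod_{v\nmid\infty}K'_v$ be an open compact subgroup of $\Mp_{2k}(\BA_f)$, where $K'_v$ is the standard lift of $\Sp_{2k}(\mathcal O_v)$ for $v\notin S$. Put $W=\CT^{K'}\cap\CC_\sigma$.

\begin{lemma}\label{lem:proj}
There is a decomposition $\CT^{K'}=W\oplus W'$, defined over $\Qbar$, such that $W'$ is orthogonal to $\CC_\sigma$ for the Petersson pairing.
\end{lemma}

\begin{proof}
Fix a finite place $v\notin S$. Decompose the finite-dimensional space $\CT^{K'}$ into generalized eigenspaces of the spherical Hecke algebra at $v$. This decomposition is defined over $\Qbar$ and is stable under the full Hecke algebra of level $K'$. Let $W_1$ be the summand that belongs to $\sigma_v$. The other summands are orthogonal to $\CC_\sigma$, by adjointness of Hecke operators.

By Lemma \ref{lem:noncusp} and \eqref{T}, the image of $W_1$ in $\CM/\CC$ is zero. Thus $W_1$ consists of cusp forms and is a semisimple Hecke module. Its isotypic components are defined over $\Qbar$, because the Hecke action is defined over this algebraically closed field. The component of $\sigma$ is $W$, and the other components are orthogonal to $\CC_\sigma$.
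\end{proof}

As $S$ and $K'$ vary, the lemma shows that $\CT\cap\CC_\sigma$ is defined over $\Qbar$. If this space is nonzero, the Satake parameters of $\sigma$ are algebraic. Enlarging $S$ then changes the $L$-values in \eqref{eq:main} only by nonzero algebraic factors.

\subsection{Conclusion of the proof}
Let $\CS_U$ be the space of $K'$-invariant $\Qbar$-valued functions in $\bigotimes_{v\in S}\CS(U_v^k)$. Choose a basis $f_1,\dots,f_r$ of $W$ contained in $\CT_{\Qbar}$. By Lemma \ref{lem:proj}, for $\phi\in\CS_U$ the projection of $\Theta_U(\phi)$ to $W\otimes\CH_U$ has the form $\sum_if_i\otimes\alpha_i(\phi)$ with algebraic $\alpha_i(\phi)\in\CH_U$. Moreover,
\[
 \theta(f,\phi)=\sum_i\langle f_i,f\rangle\,\alpha_i(\phi)\qquad\text{for all }f\in\CC_\sigma .
\]
Let $f_1^*,\dots,f_r^*\in W$ be the dual basis for the Petersson product. Then $\alpha_i(\phi)=\theta(f_i^*,\phi)$. It follows that, as $S$ and $K'$ vary, the algebraic elements $\alpha_i(\phi)$ span $\CH_U[\sigma]$. This proves the first assertion of the theorem.

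Let $\alpha,\beta\in\CH_V[\sigma]$ be algebraic. Choose $S$ so large and $K'$ so small that $\alpha$ and $\beta$ are $\Qbar$-combinations of the $\alpha_i(\phi)$ with $\phi\in\CS_V$, and that $\alpha_i(\phi)\neq0$ for some $i$ and some $\phi\in\CS_{V'}$. The second requirement can be met by Proposition \ref{prop:def}.

For $\phi,\phi'\in\CS_U$, the operator $A(\phi,\phi')$ preserves $W$. We identify it with its matrix in the basis $(f_i)$. This matrix is algebraic by Theorem \ref{thm:fin}. Let $P$ be the matrix with entries $P_{lj}=\langle f_j^*,f_l^*\rangle$, so that $f_j^*=\sum_lP_{lj}f_l$. Formula \eqref{eq:Rallis}, with $f=f_i^*$ and $f'=f_j^*$, becomes
\begin{equation}\label{eq:Gram}
 \bigl(\langle\alpha_i(\phi),\alpha_j(\phi')\rangle\bigr)_{i,j}=\kappa_U\,c_U\cdot A(\phi,\phi')\cdot P .
\end{equation}
The matrix $P$ is the same for $U=V$ and for $U=V'$.

Take first $U=V'$. The left side of \eqref{eq:Gram} is then algebraic, and it is nonzero for some $\phi=\phi'$. Put $\sigma_S=\bigotimes_{v\in S}\sigma_v$. A change of variables in \eqref{eq:A} gives
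\[
 A(\omega(x)\phi,\omega(y)\phi')=\sigma_S(x)\,A(\phi,\phi')\,\sigma_S(y)^{-1}.
\]
The Hecke algebra acts irreducibly on the $K'$-fixed vectors of $\sigma_S$. The complex span of the operators $A(\phi,\phi')$, for $\phi,\phi'\in\CS_{V'}$, is therefore a nonzero two-sided ideal in the endomorphism algebra of these vectors. Hence it contains the identity. Since the matrices $A(\phi,\phi')$ are algebraic, the identity matrix is a $\Qbar$-combination of them. By \eqref{eq:Gram},
\[
 c_{V'}\cdot P\in\mathrm{Mat}_r(\Qbar).
\]

Now take $U=V$ in \eqref{eq:Gram}. We obtain $\langle\alpha,\beta\rangle\in\Qbar\cdot c_V/c_{V'}$. By \eqref{eq:cU} and Theorem \ref{thm:arch},
\[
 \frac{c_V}{c_{V'}}\in\BQ^\times\cdot\pi^{-k}\cdot\frac{L^S(s_k,\Pi)}{L^S(s_k,\Pi\otimes\chi)} .
\]
Multiplying by $\vol(X_K)$ and using \eqref{eq:GB}, we get \eqref{eq:main}. \qed

\section{Proofs of Theorems \ref{thm:low} and \ref{thm:trans}}\label{sec:app}

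In this section, a {\bf newform of weight $2i$} means a cuspidal automorphic representation of $\PGL_2(\BA)$ whose archimedean components are all the discrete series of weight $2i$. Such a representation is tempered at every place (\cite{Bl}).

\subsection{Proof of Theorem \ref{thm:low}}
Every $\sigma$ satisfies \eqref{T}. This needs an argument only when $k=1<n$. In that case $m/2\geq5/2$, so $\sigma$ does not consist of unary theta series. By \cite{Wa91}, it corresponds to a newform $\Pi$ of weight $2n$. The local Shimura correspondence preserves temperedness, so $\sigma$ is tempered.

Put $\CH^+=\varinjlim_K\RH^k(M_K,\BC)$. Under our assumptions $k<2n/3$. In this range, Bergeron, Millson and C. Moeglin (\cite{BMM}) prove that the Kudla--Millson lift is surjective: $\CH^+$ is spanned by the restrictions of the classes $\theta(f,\phi)$ with $f\in\CC$. By Proposition \ref{prop:Rallis}, restriction is thus an isometry
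\[
 \bigoplus_\sigma\CH_V[\sigma]\longrightarrow\CH^+
\]
onto $\CH^+$, for the normalized inner products, and the summands are orthogonal. This map is defined over $\Qbar$. The image of each summand is stable under $\Gamma_K=G(F)\cap G(F_\infty)^0K$, and the space of $\Gamma_K$-invariants in $\CH^+$ is $\RH^k(M_K,\BC)$. Taking invariants gives the required decomposition. The formula for the inner product follows from Theorem \ref{thm:main} and \eqref{eq:GB}. \qed

\subsection{Classes in the middle degree}
From now on $k=n$.

\begin{prop}\label{prop:endo}
Let $n\geq1$, and let $R$ be a non-empty finite set of finite places such that $V$ is split at all finite places outside $R$. For $1\leq i\leq n$, let $\Pi_i$ be a newform of weight $2i$ with $L(\frac12,\Pi_i)\neq0$. Assume that for each $v\in R$ the representations $\Pi_{1,v},\dots,\Pi_{n,v}$ are square-integrable and pairwise non-isomorphic. Then there is a tempered $\sigma$ with $\Pi=\Pi_1\boxplus\dots\boxplus\Pi_n$ and $\CH_V[\sigma]\neq0$.
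\end{prop}

\begin{proof}
We parametrize the genuine representations of $\Mp_{2n}(F_v)$ through the theta correspondence with the spaces of dimension $m$ and discriminant $\disc V$. This is the parametrization of \cite{GI} for a suitable additive character. The sum $\Pi_1\boxplus\dots\boxplus\Pi_n$ is a generic elliptic parameter, with component group $(\BZ/2\BZ)^n$. The members of its local packet at $v$ are tempered, and they are indexed by the characters $\eta_v$ of the local component group. By \cite[Theorem 1.4]{GI}, the representation indexed by $(\eta_v)_v$ occurs in the discrete spectrum if and only if $\prod_v\eta_v$ pulls back to the character of $(\BZ/2\BZ)^n$ given by the root numbers of the $\Pi_i$.

Fix $w\in R$. At each real place let $\sigma_v$ be the holomorphic discrete series of weight $m/2$. It belongs to the local packet, since its infinitesimal character is $(n-\frac12,\dots,\frac32,\frac12)$. At a finite place $v\neq w$, let $\sigma_v$ be a member of the packet that lifts to $V_v$. If $V_v$ is split, we take $\eta_v$ trivial. If it is not, then $v\in R$, the local parameter is discrete, and such a member exists. At $w$, the map from the global component group to the local one is an isomorphism. So we can choose $\sigma_w$ in such a way that $\sigma=\otimes'_v\sigma_v$ occurs in the discrete spectrum. It is cuspidal by Lemma \ref{lem:noncusp}.

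By fact (c) of Section \ref{ss:occ}, the local spaces of discriminant $\disc V$ to which $\sigma$ lifts come from a global space. By construction and by Theorem \ref{thm:arch}, this space agrees with $V$ at every place other than $w$. The product formula for the Hasse invariants shows that it agrees with $V$ at $w$ as well. Now apply Corollary \ref{cor:nonzero}.
\end{proof}

\subsection{Choice of the newforms}
Assume that $F\neq\BQ$, and let $R$ be a non-empty finite set of finite places. For a newform $\Sigma$ and a quadratic character $\chi$, we put
\[
 \tau(\Sigma,\chi)=\frac{L(\frac12,\Sigma)}{L(\frac12,\Sigma\otimes\chi)}
\]
whenever both values are nonzero. The archimedean factors cancel, and omitting finitely many Euler factors changes $\tau(\Sigma,\chi)$ by a nonzero algebraic number.

\begin{lemma}\label{lem:wt2}
There are a newform $\Pi_1$ of weight two, which is Steinberg at all places of $R$, and a quadratic character $\chi$, which is odd exactly at $v_0$ and trivial at all places of $R$, such that $\tau(\Pi_1,\chi)$ is defined and transcendental.
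\end{lemma}

\begin{proof}
Choose a finite place $u\notin R$. By the mass formula for a totally definite quaternion algebra and the Jacquet--Langlands correspondence, there is a newform $\Sigma_0$ of weight two that is Steinberg at all places of $R\cup\{u\}$. The root number of a quadratic twist $\Sigma_0\otimes\xi$ is $\prod_v\varepsilon(\frac12,\Sigma_{0,v}\otimes\xi_v)\xi_v(-1)$. The factors at the unramified places of $\Sigma_0$ equal one, and the factor at $u$ takes both signs as $\xi_u$ varies. We may therefore prescribe $\xi$ at the real places and at $R$, and still obtain the root number $+1$.

By the non-vanishing theorem of Waldspurger (\cite[Th\'eor\`eme 4]{Wa91}; see also \cite{FH}), there are then quadratic characters $\xi_1$ and $\xi_2$, trivial at $R$, with $L(\frac12,\Sigma_0\otimes\xi_j)\neq0$, where $\xi_1$ is totally even and $\xi_2$ is odd exactly at $v_0$. Put $\Sigma=\Sigma_0\otimes\xi_1$ and $\chi=\xi_1\xi_2$. Every Galois conjugate $\Sigma'$ of $\Sigma$ is a newform of weight two that is Steinberg at $R$. The number $\tau(\Sigma',\chi)$ is defined, because the non-vanishing of a critical value is invariant under conjugation (\cite{RT}). We claim that one of these numbers is transcendental. Suppose, to the contrary, that all of them are algebraic.

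Let $V_1$ be a ternary quadratic space of signature $(2,1)$ at $v_0$, positive definite at the other real places, and split at the finite places outside $R$. It exists because $R$ is non-empty. The associated manifolds are compact Shimura curves. We apply the preceding results to $V_1$, with $n=k=1$. By Proposition \ref{prop:endo}, each $\Sigma'$ gives a nonzero space $\CH_{V_1}[\sigma']$. It lies in the isotypic part $E$ of $\CH_{V_1}$ that corresponds to $\Sigma'$.

The space $E$ is defined over $\Qbar$ and is the sum of two copies of an irreducible representation of $\SO(V_1)(\BA_f)$. The map $z\mapsto-z$ is an isometry that reverses the orientation. It splits $E$ into eigenspaces $E^+$ and $E^-$, which are defined over $\Qbar$ and are exchanged by $*$. Both are therefore irreducible. By \eqref{eq:KM}, $\CH_{V_1}[\sigma']=E^-$. Schur's lemma gives $*|_{E^-}=t\cdot j$, where $t\in\BC^\times$ and $j:E^-\to E^+$ is defined over $\Qbar$. For a nonzero algebraic class $\alpha\in E^-$,
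\[
 0<\int\alpha\wedge*\bar\alpha=\bar t\int\alpha\wedge\overline{j\alpha}\ \in\ \bar t\cdot\Qbar .
\]
By Theorem \ref{thm:main} and our supposition, this number is algebraic. Hence $t$ is algebraic. Since $*^2=-1$, the operator $*$ is defined over $\Qbar$ on all of $E$.

At a sufficiently small level, the sum of the spaces $E$ over all conjugates $\Sigma'$ is $\RH^1(A,\BC)$, where $A$ is a nonzero factor of the Jacobian of the Shimura curve and is defined over $F$. We have shown that the Hodge decomposition of $\RH^1(A,\BC)$ is defined over $\Qbar$ for the Betti structure. By the theorem of P. Cohen, H. Shiga and J. Wolfart (\cite{Co}, \cite{SW}), an abelian variety over $\Qbar$ with this property has complex multiplication. It then has potentially good reduction everywhere. But $\Sigma$ is Steinberg at the places of $R$, so by \cite{Ca} the inertia groups at these places have infinite image on the prime-to-residue-characteristic Tate modules of $A$. This contradiction proves the claim, and we take for $\Pi_1$ a suitable conjugate of $\Sigma$.
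\end{proof}

The next lemma is a standard application of Poincar\'e series.

\begin{lemma}\label{lem:higher}
Let $\chi$ be as in Lemma \ref{lem:wt2}, and let $i\geq2$. For each $v\in R$, let $\rho_v$ be an irreducible supercuspidal representation of $\PGL_2(F_v)$. There is a newform $\Pi_i$ of weight $2i$ such that $\Pi_{i,v}\cong\rho_v$ for all $v\in R$ and $L(\frac12,\Pi_i)L(\frac12,\Pi_i\otimes\chi)\neq0$.
\end{lemma}

\begin{proof}
Let $F'/F$ be the quadratic extension attached to $\chi$. Let $B$ be the quaternion algebra ramified exactly at $v_0$ and at one finite place that is inert in $F'$. Then $F'$ embeds in $B$. Let $H\subset G_B$ be the algebraic groups $F'^\times/F^\times\subset B^\times/F^\times$. Both are anisotropic.

Let $\rho_{v_0}$ be the irreducible representation of $G_B(F_{v_0})\cong\SO(3)$ of dimension $2i-1$. At the other real places let $\rho_v$ be the discrete series of weight $2i$, which is integrable since $i\geq2$. The representation $\rho_{v_0}$ has a nonzero vector fixed by $H(F_{v_0})$. At the other real places and at the places of $R$, the torus $H$ is split. Hence every $\rho_v$ has a nonzero $H(F_v)$-invariant functional. By \cite{Wa85}, it has a matrix coefficient $\Phi_v$, finite under a maximal compact subgroup, with $\int_{H(F_v)}\Phi_v\neq0$. At the remaining places let $\Phi_v$ be the characteristic function of an open compact subgroup $J_v$, maximal for almost all $v$. Put $\Phi=\otimes_v\Phi_v$.

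The series $\mathcal P(g)=\sum_{\gamma\in G_B(F)}\Phi(\gamma g)$ converges absolutely and locally uniformly. It defines an automorphic form whose irreducible constituents have the components $\rho_v$ at the real places and at $R$. We have
\[
 \int_{[H]}\mathcal P(h)\,dh=\sum_{\gamma\in G_B(F)/H(F)}\ \prod_v\int_{H(F_v)}\Phi_v(\gamma h)\,dh .
\]
Fix a finite place $w\notin R$. After division by $\vol(J_w\cap H(F_w))$, the factor at $w$ is the value at $\gamma$ of the characteristic function of $J_wH(F_w)$. As $J_w$ shrinks, this function decreases to the characteristic function of $H(F_w)$. By dominated convergence, the normalized sum tends to its term at $\gamma=1$, which is nonzero.

For small $J_w$, some constituent of $\mathcal P$ thus has a nonzero period over $[H]$. Let $\Pi_i$ be its Jacquet--Langlands transfer. The product of the two central values is nonzero by Waldspurger's theorem on toric periods (\cite{Wa85}).
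\end{proof}

\subsection{Proof of Theorem \ref{thm:trans}}
The given manifold is commensurable with the components of the manifolds $X_K$ attached to some $V$. Since $m\geq5$ and $V$ is anisotropic, $F\neq\BQ$. Choose $R$ as in Proposition \ref{prop:endo}. Take $\Pi_1$ and $\chi$ from Lemma \ref{lem:wt2}. Take $\Pi_2,\dots,\Pi_n$ from Lemma \ref{lem:higher}, with pairwise non-isomorphic supercuspidal components at each place of $R$.

Proposition \ref{prop:endo} applies to both of the families
\[
 (\Pi_1,\Pi_2,\dots,\Pi_n)\qquad\text{and}\qquad(\Pi_1\otimes\chi,\Pi_2,\dots,\Pi_n).
\]
Put $\tau_1=\tau(\Pi_1,\chi)$ and $\tau'=\prod_{i\geq2}\tau(\Pi_i,\chi)$. By Theorem \ref{thm:main}, there are nonzero algebraic classes $\alpha,\alpha'\in\RH^n(X_K,\BC)$, for some $K$, such that
\[
 \int_{X_K}\alpha\wedge*\bar\alpha\in\Qbar^\times\cdot\tau_1\tau',\qquad
 \int_{X_K}\alpha'\wedge*\overline{\alpha'}\in\Qbar^\times\cdot\tau_1^{-1}\tau' .
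\]
The quotient of these two numbers lies in $\Qbar^\times\cdot\tau_1^2$, so at least one of them is transcendental. Some component of $X_K$ therefore carries an algebraic class of degree $n$ with transcendental norm. The same is true of a common finite cover $M$ of that component and the given manifold.

The cup product is defined over $\BQ$, so $*$ cannot preserve $\RH^n(M,\Qbar)$. When $n$ is even, the anti-self-dual subspace is the orthogonal complement of the self-dual subspace for the cup product. If the self-dual subspace were defined over $\Qbar$, then so would be $*$. This finishes the proof. \qed

\section{Proof of Theorem \ref{thm:arch}}\label{sec:arch}

For $t=(t_1,\dots,t_k)\in\BR^k$, let $a_t$ be the element $(e^{t_1},\dots,e^{t_k})$ of the identity component of the diagonal torus. It acts by
\[
 (\omega(a_t)\varphi)(x)=\prod_ie^{mt_i/2}\cdot\varphi(e^{t_1}x_1,\dots,e^{t_k}x_k).
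\]
Write $|y|^2=(y,y)$ in the definite case, and $|y|^2=(y,y)+2(y,z_0)^2$ for $y\in V_{v_0}$. Let $\varphi(x)=p(x)\exp(-\pi\sum_i|x_i|^2)$, where the polynomial $p$ is homogeneous of degree $r$ in each $x_i$. Rescaling $x_i$ by $((e^{2t_i}+1)/2)^{1/2}$ gives
\begin{equation}\label{eq:coef}
 \langle\omega(a_t)\varphi,\varphi\rangle=\|\varphi\|^2\prod_{i=1}^k(\cosh t_i)^{-m/2-r}.
\end{equation}

Suppose that $U_v$ is definite. The Gaussian $\varphi_v$ is a lowest weight vector that generates a copy of $\sigma_v$, and $\|\varphi_v\|^2=2^{-mk/2}$. The formal degree is one, so $Z(U_v)=2^{-mk/2}$. Formula \eqref{eq:coef} with $r=0$ also gives
\begin{equation}\label{eq:coef2}
 \langle\sigma_v(a_t)w_v,w_v\rangle=\prod_{i=1}^k(\cosh t_i)^{-m/2}.
\end{equation}

Now consider $V_{v_0}$. At $z_0$, the covector $du_i$ corresponds to the projection of $x_i$ to $z_0^\perp$. Hence
\[
 \varphi_I(x)=2^{k/2}\det(x_I)\exp\Bigl(-\pi\sum_i|x_i|^2\Bigr),
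\]
where $x_I$ is the $k\times k$ matrix formed by the coordinates of $x_1,\dots,x_k$ indexed by $I$. Thus \eqref{eq:coef} applies with $r=1$. For the density proportional to $\exp(-2\pi\sum_i|x_i|^2)$, the coordinates are independent and centered, with variance $1/(4\pi)$. The mean of $\det(x_I)^2$ is therefore $k!\,(4\pi)^{-k}$, and
\begin{equation}\label{eq:norm}
 \sum_I\|\varphi_I\|^2=2^{-mk/2}\cdot(2\pi)^{-k}\cdot\frac{(2n)!}{(2n-k)!}.
\end{equation}

The vectors $\varphi_I$ and $w_{v_0}$ both have weight $\det^{m/2}$. The integrand of $Z(V_{v_0})$ is therefore bi-invariant under the maximal compact subgroup. On the chamber $t_1>\dots>t_k>0$, the Haar measure is a constant multiple of
\[
 \prod_i\sinh(2t_i)\prod_{i<j}\sinh(t_i-t_j)\sinh(t_i+t_j)\,dt=\prod_{i<j}(y_i-y_j)\,dy,\qquad y_i=\cosh^2t_i .
\]
For an integer $\lambda>2k$, put
\[
 J(\lambda)=\int_{y_1>\dots>y_k>1}\ \prod_iy_i^{-\lambda/2}\prod_{i<j}(y_i-y_j)\,dy .
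\]
The integrand is an integral combination of monomials whose exponents are rational and less than $-1$. Integrating successively over $y_1,\dots,y_k$ shows that $J(\lambda)$ converges and is rational. It is clearly positive.

By \eqref{eq:coef2} and the normalization of the formal degree, the constant in the Haar measure is $J(m)^{-1}$. Combining \eqref{eq:coef}, \eqref{eq:coef2} and \eqref{eq:norm}, we obtain
\[
 Z(V_{v_0})=2^{-mk/2}\cdot(2\pi)^{-k}\cdot\frac{(2n)!}{(2n-k)!}\cdot\frac{J(m+1)}{J(m)} .
\]
Finally, the non-vanishing of $Z(U_v)$ shows that $\omega$ has a nonzero $\sigma_v$-isotypic projection, so the local theta lift is nonzero. This completes the proof of Theorem \ref{thm:arch}. \qed

\end{document}
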